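\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\df}{\mathfrak d_4}
\newcommand{\eps}{\varepsilon}
\newcommand{\Or}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\diag}{diag}

\newtheorem{te}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\theoremstyle{remark}
\newtheorem{re}{Remark}

\title[The fourteen fine gradings on $\mathfrak d_4$]
{The fourteen fine gradings on $\mathfrak d_4$:\\ a short proof and a corrected list}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short classification of the maximal quasitori of the automorphism
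group of $\df$, and hence of the fine group gradings on $\df$. Eleven of them
come from orthogonal transformations, and triality reduces their study to
$2\times2$ matrices. The other three are read off from a hexagonal root system.
The total is fourteen, as stated by Draper, Mart\'\i n and Viruel, but three
entries of their list must be replaced. The same three entries must be removed
from the later list of seventeen.
\end{abstract}

\maketitle

\section{Introduction}

The root space decomposition of a simple Lie algebra is only one of its fine
gradings. Patera and Zassenhaus \cite{PZ} began the systematic study of the
others, which provide distinguished bases and additive quantum numbers. Over an
algebraically closed field of characteristic zero, finding them amounts to
finding the maximal abelian diagonalizable subgroups, or MAD-groups, of the
automorphism group.

For the orthogonal Lie algebras this is a question about matrices \cite{HPP},
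except in dimension eight. There $\PO_8$ has index three in $\aut\df$. This
creates new MAD-groups, it can make different MAD-groups of $\PO_8$ conjugate,
and it can destroy their maximality.

Draper, Mart\'\i n and Viruel \cite{DMV} state two theorems. Their Theorem~2
says that exactly three MAD-groups involve triality. Their Theorem~1 adds eleven
groups taken from \cite{HPP} and lists the fourteen resulting gradings. Elduque
\cite{E} found that some gradings were missing. Using graded division algebras
and sesquilinear forms, he obtained fifteen classes in $\PO_8$ and showed that
two of them are conjugate in $\aut\df$, which gives $14+3=17$ gradings; see also
\cite[\S6.1]{EK} and \cite{DE}. In \cite[\S4]{DMV} and \cite{E} the triality
case is settled by finding an outer automorphism of order three in the
MAD-group, and then using the known MAD-groups of $G_2$ and $\PGL_3$. Elduque
and Kochetov \cite{EK2} gave a proof with trialitarian algebras, which also
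covers odd characteristic. Yu \cite{Y1,Y2} gave one with compact groups. It
combines his classification for projective orthogonal groups, a reduction to
Levi subgroups, Steinberg's connectedness theorem, and the abelian subgroups of
$G_2$ and $\mathrm{PSU}(3)$.

We prove Theorem~2 of \cite{DMV} as it stands, and Theorem~1 in corrected form.
A correction is unavoidable: the groups called $Q_7$, $Q_8$ and $Q_{10}$ there
are not maximal in $\aut\df$. For $Q_{10}$ this is visible in
\cite[Table~1]{DMV}, where its generators are among those of $Q_3$. The three
gradings added by Elduque are genuine, so the true number is again fourteen. We
know of no earlier mention of this, and Remark~\ref{spurious} explains the
discrepancy with seventeen.

The main simplification is to use triality before classifying anything. We show
that a MAD-group contained in $\PO_8$ can be moved by $\aut\df$ so that it
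contains the class of $\diag(-1,-1,1,\dots,1)$. After that only lines and planes
occur, maximality in $\aut\df$ is immediate, and no coincidences remain to be
detected. In the triality case we follow Yu in using Steinberg's theorem, but we
apply it to an outer element whose centralizer is as small as possible. Then we
need neither a preliminary element of order three nor the MAD-groups of $G_2$.
No earlier classification of gradings or of abelian subgroups is used.

Section~2 fixes the notation and states the general facts we quote. Section~3
states the classification and treats the orthogonal groups. Section~4 treats
triality and completes the proof.

\section{Preliminary notions}

The field $\K$ is algebraically closed of characteristic zero, and $\omega$ is a
primitive cube root of unity. Gradings are by abelian groups. A grading is
\emph{fine} if it has no proper refinement. Its \emph{type} is
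$(h_1,h_2,\dots)$, where $h_i$ counts the components of dimension $i$, and $L_e$
denotes its neutral component. Two gradings are \emph{equivalent} if an
automorphism carries the components of one onto those of the other.

A \emph{quasitorus} is a closed diagonalizable subgroup of a linear algebraic
group. It is \emph{toral} if it lies in a torus, and it is a \emph{MAD-group} if
it is a maximal quasitorus. A MAD-group contains every semisimple element that
commutes with it. Taking weight spaces gives a bijection from the conjugacy
classes of MAD-groups of $\aut L$ to the equivalence classes of fine gradings on
$L$. The character group of the MAD-group is the universal grading group
\cite[Chapter~1]{EK}.

Let $V$ be an $8$-dimensional space with a nondegenerate symmetric bilinear
form. Put $L=\mathfrak{so}(V)\cong\Lambda^2V$ and $\G=\aut L$. For $a\in\Or(V)$,
write $[a]$ for its class in $\PO(V)=\Or(V)/\{\pm1\}\subset\G$. Fix a hyperbolic
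basis of $V$, with diagonal maximal torus $T\subset\G$ and simple roots
\[
\alpha_1=e_1-e_2,\quad \alpha_2=e_2-e_3,\quad
\alpha_3=e_3-e_4,\quad \alpha_4=e_3+e_4 .
\]
Let $t_{c_1,c_2,c_3,c_4}\in T$ be the element on which $\alpha_i$ takes the
value $c_i$.

We use the standard description of $\G$ (see \cite[\S35]{KMRT} and
\cite[Chapter~8]{Kac}). Its identity component is $\G_0=\SO(V)/\{\pm1\}$, and
$\G=\G_0\rtimes S_3$, where the group $S_3$ of diagram automorphisms permutes
$c_1,c_3,c_4$. If $\sigma\in S_3$ exchanges $c_3$ and $c_4$, then
$\PO(V)=\G_0\cup\G_0\sigma$. An element $\theta\in S_3$ of order three fixes a
subalgebra of type $G_2$, and it permutes cyclically the three nontrivial
elements of the centre $\Z_2^2$ of $\Spin(V)$.

The image of a quasitorus in $S_3$ has order $1$, $2$ or $3$. Hence \emph{a
quasitorus of $\G$ either is conjugate to a subgroup of $\PO(V)$ or meets
$\G_0\theta$, and not both.}

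In Section~4 we also use that a connected reductive group is determined by its
root datum \cite[Theorem~9.6.2]{Sp}, and two theorems of Steinberg
\cite[Theorems~7.5 and~8.1]{St}. Let $\varphi$ be a semisimple automorphism of a
connected semisimple group.
\begin{itemize}
\item[(S1)] $\varphi$ preserves a Borel subgroup and a maximal torus of it.
\item[(S2)] If the group is simply connected, the subgroup fixed by $\varphi$ is
connected and reductive.
\end{itemize}

\section{Orthogonal approach}

We first describe the groups. Consider an orthogonal decomposition into
\emph{blocks}
\begin{equation}\label{blocks}
V=U_1\perp\dots\perp U_q\perp(W_1\oplus W_1')\perp\dots\perp(W_s\oplus W_s'),
\end{equation}
where $W_k$ and $W_k'$ are totally isotropic. We call $U_i$, $W_k$, $W_k'$ the
\emph{summands}. Let $D\cong\Z_2^q\times(\K^\times)^s$ be the group of
isometries that are scalar on every summand. Such an isometry acts by a sign
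$\delta_i$ on $U_i$ and by $\lambda_k,\lambda_k^{-1}$ on $W_k,W_k'$. The
summands are exactly the weight spaces of $D$.

If all summands are lines, then $q=8-2s$, and we put
\[
M_s=D/\{\pm1\}\qquad(0\le s\le4).
\]
Suppose instead that all summands are planes and that $q=n_1+n_2+n_3$ is $2$ or
$4$, so that $s$ is $1$ or $0$. Let
\[
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
Y=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J=XY .
\]
Define anticommuting isometries $x,y$ as follows. In orthonormal bases of the
$U_i$, the pair $(x,y)$ is $(J,Y)$ on $n_1$ blocks, $(X,J)$ on $n_2$ blocks and
$(X,Y)$ on $n_3$ blocks. We say that these blocks have \emph{colour} $1$, $2$
and $3$. Thus the colour tells which of $x,y,xy$ acts as $J$. In dual bases of
$W_k$ and $W_k'$, the pair is $(X,Y)$. Put
\[
N_{n_1n_2n_3}=\langle D,x,y\rangle/\{\pm1\}.
\]
The remaining groups $P_1,P_2,P_3$ are defined in \eqref{P} below.

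\begin{te}\label{all}
Up to conjugation, $\aut\df$ has exactly fourteen maximal quasitori. They are
listed in Table~1, with the universal groups and the types of the corresponding
fine gradings.
\end{te}

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & Grading group & Type & $\dim L_e$ & Row in \cite{DMV}\\ \hline
$M_0$ & $\Z_2^7$ & $(28)$ & $0$ & $Q_1$\\
$M_1$ & $\Z_2^5\times\Z$ & $(28)$ & $1$ & $Q_2$\\
$M_2$ & $\Z_2^3\times\Z^2$ & $(26,1)$ & $2$ & $Q_3$\\
$M_3$ & $\Z_2\times\Z^3$ & $(25,0,1)$ & $3$ & $Q_4$\\
$M_4$ & $\Z^4$ & $(24,0,0,1)$ & $4$ & $Q_{11}$\\ \hline
$N_{200}$ & $\Z_2^3\times\Z$ & $(25,0,1)$ & $1$ & $Q_5$\\
$N_{110}$ & $\Z_2\times\Z_4\times\Z$ & $(24,2)$ & $1$ & none\\
$N_{400}$ & $\Z_2^5$ & $(24,0,0,1)$ & $0$ & $Q_9$\\
$N_{310}$ & $\Z_2^3\times\Z_4$ & $(25,0,1)$ & $0$ & none\\
$N_{220}$ & $\Z_2^3\times\Z_4$ & $(24,2)$ & $0$ & $Q_6$\\
$N_{211}$ & $\Z_2\times\Z_4^2$ & $(26,1)$ & $0$ & none\\ \hline
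$P_1$ & $\Z_3\times\Z^2$ & $(26,1)$ & $2$ & $Q_{13}$\\
$P_2$ & $\Z_2^3\times\Z_3$ & $(14,7)$ & $0$ & $Q_{12}$\\
$P_3$ & $\Z_3^3$ & $(24,2)$ & $0$ & $Q_{14}$\\ \hline
\end{tabular}

\smallskip
\textsc{Table 1}
\end{center}
\smallskip

The last column gives the row of \cite[Table~1]{DMV} with the same group and
type. Our generators take the place of the computer-indexed ones used there.

The proof needs three lemmas. A \emph{half-turn} is an isometry that is $-1$ on
a nondegenerate plane and $1$ on its orthogonal complement. All half-turns are
conjugate in $\Or(V)$. The first lemma is classical; compare the special
isomorphisms of symmetric spaces in \cite[Chapter~X, \S6]{He}.

\begin{lm}\label{half}
Let $\eps$ be a half-turn.
\begin{itemize}
\item[(a)] If $j\in\Or(V)$ and $j^2=-1$, then $[j]$ is conjugate to $[\eps]$ in
$\G$.
\item[(b)] The centralizer of $[\eps]$ in $\G$ lies in $\PO(V)$.
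\end{itemize}
\end{lm}

\begin{proof}
The two eigenspaces of $j$ are totally isotropic. After conjugating in $\Or(V)$
we may therefore take $j=\diag(iI_4,-iI_4)$, and likewise
$\eps=\diag(-1,1,1,1,-1,1,1,1)$. Then $[j]=t_{1,1,1,-1}$ and
$[\eps]=t_{-1,1,1,1}$. These are conjugate under $S_3$, which proves (a).

An element outside $\PO(V)$ is $h\tau$, where $h\in\G_0$ and $\tau\in S_3$ moves
$c_1$. So $\tau[\eps]\tau^{-1}$ is $[j]$ or $\sigma[j]\sigma^{-1}$. If $h\tau$
centralized $[\eps]$, then $\pm\eps$ would be conjugate to $j$ in $\Or(V)$. This
is impossible, because $\eps^2=1$.
\end{proof}

In the next two lemmas, $Q$ is a MAD-group of $\G$ contained in $\PO(V)$, and
$A$ is its preimage in $\Or(V)$. Any two elements of $A$ commute or anticommute,
so all squares are central in $A$. Block decompositions like the following one
underlie \cite{HPP,E,Y1}.

\begin{lm}\label{dec}
There is a decomposition \eqref{blocks} whose summands are irreducible
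$A$-modules, and the centre of $A$ is the corresponding group $D$.
\end{lm}

\begin{proof}
The identity component of $A$ is a torus, so $V$ is completely reducible. If $V$
has a nondegenerate irreducible submodule, split it off. Otherwise all
irreducible submodules are totally isotropic. Take one, $W$, and a submodule $W'$
complementary to $W^\perp$. Then $W'\cong W^*$ is irreducible and $W\oplus W'$
is nondegenerate, so we split off $W\oplus W'$. Repeating this gives
\eqref{blocks}.

The elements of $D$ are semisimple and commute with $A$, so they lie in $A$ by
maximality. Conversely, central elements of $A$ lie in $D$ by Schur's lemma.
\end{proof}

\begin{lm}\label{key}
Some conjugate of $Q$ in $\G$ contains the class of a half-turn, and hence lies
in $\PO(V)$.
\end{lm}

\begin{proof}
By Lemma~\ref{half}, it suffices to find in $A$ a half-turn or an element of
square $-1$. If $A$ is abelian, the summands are lines and $D$ contains a
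half-turn.

Suppose that $A$ is not abelian. It contains two anticommuting elements, and
taking determinants shows that every submodule has even dimension. If some block
has dimension $2$ or $6$, then $D$ again contains a half-turn. We may thus
assume that there is just one block, or two blocks of dimension $4$.

The subgroup $B=\{a\in A: a^2=\pm1\}$ is the kernel of the homomorphism
$A\to D/\{\pm1\}$, $a\mapsto[a^2]$. We claim that $B$ is not abelian.
\begin{itemize}
\item If $q\le1$, then $D/\{\pm1\}$ is a torus. So for each $a\in A$ there is
$d\in D$ with $a^2=\pm d^2$. Hence $A=BD$, and $B$ is not abelian.
\item If $q=2$, then $s=0$ and $D/\{\pm1\}$ has order $2$, so $B$ has index at
most $2$ in $A$. If $B$ were abelian, a common eigenvector of $B$ in $U_1$ would
generate an $A$-module of dimension at most $2$. But $U_1$ is irreducible of
dimension $4$.
\end{itemize}
Take anticommuting $x,y\in B$. Since $(xy)^2=-x^2y^2$, one of $x,y,xy$ has
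square $-1$.
\end{proof}

\begin{pr}\label{orth}
The first eleven groups of Table~1 are MAD-groups of $\G$. Every MAD-group of
$\G$ contained in $\PO(V)$ is conjugate in $\G$ to one of them.
\end{pr}

\begin{proof}
Both parts use the following observation. If $x,y$ anticommute, and $g$ commutes
with each of them up to sign, then one of $g,gx,gy,gxy$ commutes with both.

Let $Q$ be one of the eleven quasitori. As $D$ contains a half-turn, an element
of $\G$ centralizing $Q$ is some $[g]\in\PO(V)$, and $gd=\pm dg$ for all
$d\in D$. The sign is $+$ on the identity component of $D$, whose elements are
squares. It is also $+$ on the sign change of each $U_i$, which has nonzero
trace. So $g$ commutes with $D$ and preserves every summand. For $M_s$ this
gives $g\in D$. For $N_{n_1n_2n_3}$ we may assume, by the observation, that $g$
commutes with $x$ and $y$. It is then scalar on every summand, so again
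$g\in D$. Thus $Q$ is its own centralizer, and it is maximal.

Conversely, let $Q\subset\PO(V)$ be a MAD-group of $\G$. By Lemma~\ref{key} we
may assume that $A$ contains a half-turn $\eps$. Decompose $V$ as in
Lemma~\ref{dec}. If $A$ is abelian, then $A=D$ and $Q=M_s$.

Otherwise take anticommuting $x,y\in A$. The half-turn is central, because its
trace is nonzero. So the plane $\ker(\eps+1)$ is a submodule, and $x,y$ act
irreducibly on it. An element of $A$ commuting with $x$ and $y$ is scalar on
this plane. It is therefore central, since commutators in $A$ are $\pm1$ and can
be computed on the plane. By the observation,
\[
A=D\cup Dx\cup Dy\cup Dxy .
\]
If $v$ is an eigenvector of $x$ in a summand, then $v$ and $yv$ span a
submodule. Hence all summands are planes, and $2q+4s=8$. Moreover $q\ne0$,
because $\eps\in D$. So $q$ is $2$ or $4$.

Multiply $x$ and $y$ by elements of $D$ so that $x^2=y^2=1$ on each $W_k$. In a
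basis $v,xv$ of $W_k$ with $yv=v$, the pair $(x,y)$ is $(X,Y)$. The same holds
in the dual basis of $W_k'$.

On $U_i$ the squares of $x,y,xy$ are $\pm1$, and at least one of them is $-1$.
Isometries of a plane with square $-1$ lie in the abelian group $\SO_2$, so only
one of them is $-1$. The other two elements are anticommuting reflections. In a
suitable orthonormal basis they are $X$ and $Y$, in whichever order we
prescribe. Hence $U_i$ has one of the three colours, and $Q=N_{n_1n_2n_3}$.

Choosing a different ordered pair among $x,y,xy$ permutes the colours
arbitrarily, so we may assume $n_1\ge n_2\ge n_3$. The partitions of $2$ and $4$
into at most three parts give the six groups in the table.
\end{proof}

\begin{pr}\label{types}
The first eleven rows of Table~1 are correct.
\end{pr}

\begin{proof}
The group $D/\{\pm1\}$ is $\Z_2^{q-1}\times(\K^\times)^s$ if $q>0$, and a torus
if $q=0$. This gives $M_s$.

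The group $N_{n_1n_2n_3}$ has dimension $s$, and its component group $F$ has
order $2^{q+1}$. On $U_1\oplus\dots\oplus U_q$, the elements $x^2,y^2,(xy)^2$
are the sign changes on the blocks of colour $1,2,3$ respectively. So, if $m$
colours occur, the squares in $F$ form a group $\Z_2^{m-1}$. Therefore
$F\cong\Z_4^{m-1}\times\Z_2^{q+3-2m}$, as listed.

For the types, write $L=\Lambda^2V$ as the sum of the spaces $\Lambda^2E$ and
$E\otimes E'$, where $E\ne E'$ are summands. The group $D$ acts trivially on
$\Lambda^2U_i$ and on $W_k\otimes W_k'$. It acts on the other nonzero pieces by
pairwise distinct nontrivial characters. For $M_s$ it follows that $\dim L_e=s$
and that all other components are lines.

For $N_{n_1n_2n_3}$, the trace on $E\otimes E'$ vanishes on the cosets
$Dx,Dy,Dxy$. So each of the four extensions of the $D$-weight of $E\otimes E'$
occurs in it once. On the line $\Lambda^2U_i$ the group acts by the determinant.
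This is the nontrivial character of $\langle D,x,y\rangle/D$ that is trivial on
$x$, $y$ or $xy$, according to the colour. Hence the subspace fixed by $D$
splits into components of dimensions
\[
\dim L_e=s,\qquad s+n_1,\qquad s+n_2,\qquad s+n_3,
\]
and all other components are lines.
\end{proof}

\begin{re}\label{spurious}
Here is the origin of the three superfluous groups. For $s=0,1,2$, the group
$M_s^+=M_s\cap\G_0$ has index two in $M_s$. Its preimage in $\Or(V)$ is
generated by a torus and half-turns, and it has the same weight spaces as $D$
because $q\ge4$. By the maximality argument in Proposition~\ref{orth}, the
centralizer of $M_s^+$ in $\G$ is $M_s$.

Now conjugate by $\theta$. The centralizer of $\theta M_s^+\theta^{-1}$ is
$\theta M_s\theta^{-1}$, and its additional elements lie in
$\G_0\theta\sigma\theta^{-1}$, outside $\PO(V)$. So $\theta M_s^+\theta^{-1}$ is
\emph{maximal in $\PO(V)$ but not in $\G$}. The character groups are
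\[
\Z_2^6,\qquad \Z_2^4\times\Z,\qquad \Z_2^2\times\Z^2,
\]
which are those of $Q_8$, $Q_7$ and $Q_{10}$ in \cite{DMV}. Being maximal in
$\PO(V)$, these groups also occur among the fifteen classes of \cite{E}.

Passing from $M_s$ to $M_s^+$ imposes only the relation
$\delta_1\cdots\delta_q=1$ on the weights. For $s=0,1$ no components merge, so
the two gradings are equivalent to those of $M_0$ and $M_1$. For $s=2$ three
pairs of lines merge, and the resulting grading, of type $(20,4)$, is not fine.
\end{re}

\section{Triality approach}

It remains to find the MAD-groups that meet $\G_0\theta$. For a semisimple
element $f\in\G_0\theta$, let $H_f$ be its centralizer in $\G_0$.

\subsection{Centralizers of outer automorphisms}

The subgroup of $T$ fixed by $\theta$ is the torus $S=\{t_{b,c,b,b}\}$. We write
its elements as triples
\[
t=(t_1,t_2,t_3)=(b,\ bc,\ b^{-2}c^{-1}),\qquad t_1t_2t_3=1 .
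\]
The roots of $L$ restrict to a root system of type $G_2$ on $S$. The six roots
fixed by $\theta$ give the long roots $t_i/t_j$, and the six orbits of length
three give the short roots $t_i^{\pm1}$.

On the weight space of a short root, $\theta$ has eigenvalues
$1,\omega,\omega^2$. On the zero weight space, the Lie algebra of $T$, it has
eigenvalues $1,1,\omega,\omega^2$. On the weight space of a long root it is
trivial, since its fixed subalgebra has dimension $14=2+6+6$.

The normal form in the next lemma goes back to Gantmacher \cite{Ga}. The list of
cases corresponds to Kac's diagram $D_4^{(3)}$ \cite[Chapter~8]{Kac}, but we
derive it directly.

\begin{lm}\label{cent}
A semisimple element of $\G_0\theta$ is conjugate under $\G_0$ to some
$f=\theta t$ with $t\in S$. The group $H_f$ is connected and reductive, with
maximal torus $S$. Moreover, either $H_f$ is $S$ or $\GL_2$, or $t$ can be
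chosen as follows:
\[
\begin{array}{c|ccc}
t&(1,1,1)&(-1,-1,1)&(1,\omega,\omega^2)\\ \hline
H_f&G_2&\SO_4&\PGL_3
\end{array}
\]
\end{lm}

\begin{proof}
By (S1), we may assume that the element preserves $T$ and the standard Borel
subgroup, so that it is $\theta t_{c_1,c_2,c_3,c_4}$. Conjugation by $T$ changes
$c_1,c_3,c_4$ arbitrarily, subject to keeping their product. We may thus make
all three equal to any chosen cube root of this product. This gives $t\in S$,
and it shows that $t$ may be multiplied by $(\omega,\omega,\omega)$.

Let $\varphi$ be the automorphism of $\Spin(V)$ induced by $f$. It permutes the
three nontrivial central elements cyclically, so $z\mapsto\varphi(z)z^{-1}$ is a
bijection of the centre. Hence any lift of an element of $H_f$ can be multiplied
by a central element so as to be fixed by $\varphi$. By (S2), $H_f$ is connected
and reductive.

The Lie algebra of $H_f$ is the subalgebra fixed by $f$. From the eigenvalues of
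$\theta$ we see that $S$ is a maximal torus of $H_f$, and that the roots of
$H_f$ are
\begin{equation}\label{roots}
\text{the long roots with }t_i=t_j,\qquad
\text{the short roots with }t_i^3=1 .
\end{equation}
The Weyl group of $H_f$ permutes the weights of $S$ on $L$. Its reflections are
therefore the orthogonal reflections of the system $G_2$, and \eqref{roots}
determines the root datum. In particular $H_\theta=G_2$, and conjugating by its
Weyl group we may permute $t_1,t_2,t_3$.

The characters $t_1,t_2$ form a basis of the character group of $S$. The
reflection in $t_1/t_2$ exchanges $t_1$ and $t_2$. The reflection in
$t_1t_2=t_3^{-1}$ exchanges $t_1$ and $t_2^{-1}$. So one pair of opposite roots
gives the root datum of $\GL_2$, and these two pairs together give that of
$\SO_4$. If there are no roots, then $H_f=S$.

Suppose that at least two pairs of roots satisfy \eqref{roots}. Two long pairs,
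or two short pairs, force all the $t_i$ to be cube roots of unity. As their
product is $1$, they are then all equal or all different. In the first case we
may take $t=(1,1,1)$. In the second we may take $t=(1,\omega,\omega^2)$. The
roots are then the six short ones, which generate the character group, so
$H_f=\PGL_3$.

The remaining case is that of exactly one short pair and one long pair. We may
assume $t_3=1$. Then $t_1,t_2\ne1$, so $t_1=t_2=-1$ and $H_f=\SO_4$.
\end{proof}

The next lemma is well known. Let $\Delta\cong\Z_2^3$ be the diagonal subgroup
of $\SO_4$ in an orthonormal basis. Let $\Gamma\cong\Z_3^2$ be the subgroup of
$\PGL_3$ generated by $\diag(1,\omega,\omega^2)$ and a cyclic permutation
matrix.

\begin{lm}\label{small}
Up to conjugation, $\Delta$ is the only nontoral MAD-group of $\SO_4$, and
$\Gamma$ is the only nontoral MAD-group of $\PGL_3$.
\end{lm}

\begin{proof}
Under a quasitorus of $\SO_4$, the natural module is an orthogonal sum of
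invariant lines and of planes spanned by two invariant isotropic lines. If such
a plane occurs, the quasitorus lies in the torus $\SO_2\times\SO_2$. Otherwise
it lies in a conjugate of $\Delta$. The group $\Delta$ is its own centralizer,
so it is maximal and nontoral.

A quasitorus of $\PGL_3$ whose lifts to $\GL_3$ commute is toral. Otherwise
there are lifts with $xy=\zeta yx$ and $\zeta\ne1$. Taking determinants gives
$\zeta^3=1$, and $y$ permutes the eigenspaces of $x$ cyclically. So $x$ and $y$
generate a conjugate of $\Gamma$. A lift of any element centralizing this group
can be multiplied by some $x^ay^b$ so as to commute with $x$ and $y$, and it is
then scalar. Thus $\Gamma$ is its own centralizer.
\end{proof}

\subsection{The three quasitori and their gradings}

Let $f\in\G_0\theta$ be semisimple. A $3$-cycle generates its own centralizer in
$S_3$, so the centralizer of $f$ in $\G$ is $H_f\langle f\rangle$. Also $f^3$ is
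central in $H_f$, so it lies in every MAD-group of $H_f$. Consequently:
\begin{equation}\label{corr}
\begin{gathered}
\text{the MAD-groups of $\G$ containing $f$ are}\\
\text{the groups $R\langle f\rangle$, with $R$ a MAD-group of $H_f$.}
\end{gathered}
\end{equation}

Put $f_2=\theta\cdot(-1,-1,1)$ and $f_3=\theta\cdot(1,\omega,\omega^2)$, and
regard $\Delta\subset H_{f_2}$ and $\Gamma\subset H_{f_3}$. We obtain three
MAD-groups
\begin{equation}\label{P}
P_1=S\times\langle\theta\rangle,\qquad
P_2=\Delta\langle f_2\rangle=\Delta\times\langle\theta\rangle,\qquad
P_3=\Gamma\times\langle f_3\rangle .
\end{equation}
Here we used $f_2^3\in\Delta$, $f_2^4=\theta$ and $f_3^3=1$. These are the
groups of the same names in \cite{DMV}, where they are built from composition
algebras.

\begin{pr}\label{types3}
The last three rows of Table~1 are correct.
\end{pr}

\begin{proof}
The grading groups are clear from \eqref{P}. Let $L_0,L_1,L_2$ be the
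eigenspaces, for $1,\omega,\omega^2$, of $\theta$ (for $P_1$ and $P_2$) or of
$f_3$ (for $P_3$). Each of them contains every short root once as a weight of
$S$, and they contain the zero weight $2$, $1$ and $1$ times respectively. For
$\theta$, all six long roots occur in $L_0$. For $f_3$, three occur in $L_1$ and
three in $L_2$. This gives at once the type $(26,1)$ and $\dim L_e=2$ for $P_1$.

The group $\Delta$ lies in $H_\theta=G_2$, where each of its involutions is
conjugate to a permutation of $(-1,-1,1)\in S$. Their traces on $L_0,L_1,L_2$
are therefore $-2,-1,-1$. If $\rho$ is the regular character of $\Delta$, the
three characters are $2(\rho-1)$, $\rho-1$ and $\rho-1$. So $P_2$ has type
$(14,7)$ and $L_e=0$.

Every nontrivial element of $\Gamma$ is conjugate in $\PGL_3$ to the class of
$\diag(1,\omega,\omega^2)$, hence to $(\omega,\omega,\omega)\in S$. Its traces
on $L_0,L_1,L_2$ are $-1,1,1$. If $\rho$ is the regular character of $\Gamma$,
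the three characters are $\rho-1$, $\rho+1$ and $\rho+1$. So $P_3$ has type
$(24,2)$ and $L_e=0$.
\end{proof}

\begin{te}\label{tri}
A maximal quasitorus of $\G$ with no conjugate in $\G_0\cup\G_0\sigma$ is
conjugate to exactly one of the maximal quasitori $P_1$, $P_2$, $P_3$.
\end{te}

\begin{proof}
Such a group $Q$ meets $\G_0\theta$. Choose $f\in Q\cap\G_0\theta$ with
$\dim H_f$ minimal, and conjugate $Q$ so that $f=\theta t$ is as in
Lemma~\ref{cent}. By \eqref{corr}, $Q=R\langle f\rangle$ for a MAD-group $R$ of
$H_f$.

If $R$ is toral in $H_f$, it is a maximal torus. Conjugating in $H_f$ we get
$R=S$, and $Q=S\langle\theta t\rangle=P_1$.

Suppose that $R$ is not toral in $H_f$. Then $H_f$ is neither $S$ nor $\GL_2$.
We claim that it is not $G_2$ either. Otherwise $f=\theta$. Take $1\ne r\in R$,
and conjugate in $G_2$ so that $r\in S$. Since $\theta r\in Q$, the choice of
$f$ gives $\dim H_{\theta r}\ge14$. By \eqref{roots}, $r$ is then trivial on all
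long roots, so $r=(\omega,\omega,\omega)^{\pm1}$. The centralizer of $r$ in the
simply connected group $G_2$ is connected by (S2), and its roots are the long
roots. It is therefore $\SL_3$. It contains $R$, and all quasitori of $\SL_3$
are toral, a contradiction.

Hence $f$ is $f_2$ or $f_3$, and $Q$ is conjugate to $P_2$ or $P_3$ by
Lemma~\ref{small}. The three groups are pairwise nonisomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
By Proposition~\ref{orth} and Theorem~\ref{tri}, the fourteen groups are
MAD-groups, and every MAD-group is conjugate to one of them.
Propositions~\ref{types} and~\ref{types3} give the entries of Table~1. No two
rows have both the same grading group and the same type, so no two of the groups
are conjugate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DE} C.~Draper and A.~Elduque, \emph{An overview of fine gradings on
simple Lie algebras}, Note Mat. \textbf{36} (2016), suppl.~1, 15--34.

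\bibitem{DMV} C.~Draper, C.~Mart\'\i n and A.~Viruel, \emph{Fine gradings on the
exceptional Lie algebra $\mathfrak d_4$}, arXiv:0804.1763 (2008).

\bibitem{E} A.~Elduque, \emph{Fine gradings on simple classical Lie algebras},
J.~Algebra \textbf{324} (2010), 3532--3571; arXiv:0906.0655.

\bibitem{EK} A.~Elduque and M.~Kochetov, \emph{Gradings on simple Lie algebras},
Math. Surveys Monogr. \textbf{189}, Amer. Math. Soc., 2013.

\bibitem{EK2} A.~Elduque and M.~Kochetov, \emph{Gradings on the Lie algebra
$D_4$ revisited}, J.~Algebra \textbf{441} (2015), 441--474; arXiv:1412.5076.

\bibitem{Ga} F.~Gantmacher, \emph{Canonical representation of automorphisms of a
complex semi-simple Lie group}, Mat. Sbornik \textbf{5(47)} (1939), 101--146.

\bibitem{HPP} M.~Havl\'\i\v cek, J.~Patera and E.~Pelantov\'a, \emph{On Lie
gradings II}, Linear Algebra Appl. \textbf{277} (1998), 97--125.

\bibitem{He} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric
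spaces}, Academic Press, 1978.

\bibitem{Kac} V.~G.~Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed.,
Cambridge Univ. Press, 1990.

\bibitem{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The
book of involutions}, Colloq. Publ. \textbf{44}, Amer. Math. Soc., 1998.

\bibitem{PZ} J.~Patera and H.~Zassenhaus, \emph{On Lie gradings I}, Linear
Algebra Appl. \textbf{112} (1989), 87--159.

\bibitem{Sp} T.~A.~Springer, \emph{Linear algebraic groups}, 2nd ed.,
Birkh\"auser, 1998.

\bibitem{St} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem.
Amer. Math. Soc. \textbf{80} (1968).

\bibitem{Y1} J.~Yu, \emph{Maximal abelian subgroups of compact simple Lie
groups}, arXiv:1211.1334.

\bibitem{Y2} J.~Yu, \emph{Maximal abelian subgroups of Spin groups and some
exceptional simple Lie groups}, arXiv:1403.2679.

\end{thebibliography}

\end{document}
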